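\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbU}{\mathbb{U}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tot}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\diag}{diag}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\begin{document}

\title[Finite rank non-Hermitian perturbations]{Finite rank non-Hermitian perturbations of Gaussian and Wishart ensembles of random matrices}
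\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the joint eigenvalue distribution of $H+i\Gamma$, where $\Gamma\ge0$ has arbitrary rank and $H$ is a Gaussian or Wishart matrix of orthogonal, unitary or symplectic type. In the Gaussian case $\Gamma$ is arbitrary, and in the Wishart case it is isotropically distributed.
\end{abstract}

\maketitle

\section{Introduction}

The resonances of a chaotic quantum system with $s$ open channels are modelled by the eigenvalues of
\begin{equation}\label{eff}
A=H+i\Gamma,\qquad \Gamma=WW^*,
\end{equation}
where $H$ is an $n\times n$ Hermitian random matrix and $W$ is an $n\times s$ coupling matrix independent of $H$; see the reviews~\cite{FyoSom,FyoSav}. This paper gives the exact joint distribution of these eigenvalues for any number of channels, in each of the symmetry classes $\beta=1,2,4$.

For $s=1$ and Gaussian $H$ the distribution goes back to Ullah~\cite{Ull}, Sokolov--Zelevinsky~\cite{SokZel} and St\"ockmann--\v{S}eba~\cite{StoSeb}. Kozhan~\cite{Koz} treated $s=1$ rigorously for the Gaussian and Laguerre ensembles with any $\beta>0$, and posed the case $s\ge2$ as an open problem. Other rank one models are solved in~\cite{KK,AK1,AK2}; see also~\cite{ForRev}.

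For $s\ge2$, Fyodorov--Khoruzhenko~\cite{FyoKho} found the joint density for the GUE. Their method rests on the Schur decomposition and the Harish-Chandra--Itzykson--Zuber integral, and is specific to $\beta=2$. For the GOE, Sommers--Fyodorov--Titov~\cite{SFT} found the one-point density in the limit $n\to\infty$. Recently Xiao--Chen--Ryu~\cite{XCR} expressed the joint densities of complex symmetric and self-dual Gaussian matrices through Calogero scattering states; there $\Gamma$ is an indefinite Gaussian matrix of full rank. We know of no earlier formula for the joint law of~\eqref{eff} with $s\ge2$ and general $n$ for the GOE, the GSE, or the Wishart ensembles.

Theorem~\ref{thmGauss} gives this law for Gaussian $H$ and every fixed $\Gamma\ge0$, hence by averaging for every law of $\Gamma$. Theorem~\ref{thmWishart} gives it for Wishart $H$ with any number of degrees of freedom and spherically symmetric $W$. For the GOE with two channels, the density is a one-dimensional integral of an $n\times n$ determinant of integrals over a hyperelliptic curve. We also obtain the eigenvalue density of the COE and CSE with any number of rows and columns removed.

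Both theorems come from one identity, Theorem~\ref{thmMain}. We pass from $H-i\Gamma$ to $H+i\Gamma$ in $s$ steps of rank one. If $i$ is replaced by $1$, the spectra along the way form a Markov chain with the Dixon--Anderson kernel~\cite{And,FR}. We show that at weak coupling the two problems are governed by the same holomorphic function, and that the non-Hermitian density is real analytic at all couplings. (A different link between Hermitian and non-Hermitian statistics, based on replicas, is studied in~\cite{CXLR}.) After that we recover an invariant matrix law from the law of its diagonal entries or principal minors, which is a known device; see~\cite{KZ}.

Two limitations should be stated. First, our formulas make sense for all $\beta>0$ and reduce to those of~\cite{Koz} at $s=1$, but for $s\ge2$ we make no claim outside $\beta=1,2,4$, where~\eqref{eff} is defined. Second, in Theorems~\ref{thmGauss}(ii) and~\ref{thmWishart} we prove absolute convergence when there are more than $(s-1)(s+2/\beta)$ nonzero eigenvalues. For smaller sizes these two formulas carry a Gaussian convergence factor.

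\section{Preliminaries}

\subsection{Gaussian and Wishart ensembles}

Let $\bbF$ be the real numbers, complex numbers or quaternions, let $\beta=1,2,4$ accordingly, and put
\[
\theta=\beta/2,\qquad \Delta(\lambda)=\prod_{j<k}(\lambda_k-\lambda_j).
\]
Let $\calH_n$ and $\bbU_n$ be the Hermitian and the unitary $n\times n$ matrices over $\bbF$, and let $\calH_n^\bbC=\calH_n+i\calH_n$. For $\beta=4$, quaternions are $2\times2$ complex blocks and $i$ is the complex scalar, so $\calH_n^\bbC$ consists of the self-dual $2n\times2n$ matrices. The characteristic polynomial of such a matrix is the square of a monic polynomial of degree $n$, given by a Pfaffian. The terms ``characteristic polynomial'', ``eigenvalues'' and $\det$ will refer to this square root, and $\tr$ is half of the complex trace.

We normalize the Lebesgue measures $dH$ on $\calH_n$ and $dW$ on $\bbF^{n\times s}$, in all sizes, so that $e^{-\tr H^2/2}dH$ and $e^{-\tr W^*W}dW$ have mass one. Fourier inversion on $\calH_n$ then holds with no constant.

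\begin{definition}
The Gaussian ensemble is the law $e^{-\tr H^2/2}dH$. The Wishart ensemble with $m$ degrees of freedom is the law of $H=YY^*$, where $Y\in\bbF^{n\times m}$ has law $2^{-\theta mn}e^{-\tr YY^*/2}dY$.
\end{definition}

\begin{definition}\label{defIso}
Let $F$ be a probability density on $(0,\infty)$. We call $\Gamma=WW^*$ isotropic with parameters $(s,F)$ if $W\in\bbF^{n\times s}$ has law
\[
\Gamma(\theta ns)\,l^{1-\theta ns}F(l)\,dW,\qquad l=\tr W^*W .
\]
\end{definition}

Here $F$ is the density of $l$. The definition includes i.i.d.\ centered Gaussian couplings. Since the law of $H$ is $\bbU_n$-invariant, for $s=1$ it covers every perturbation considered in~\cite{Koz}.

Eigenvalues are listed in uniformly random order unless an order is specified. We use the following classical facts~\cite[Chs.~1 and~3]{For}. The image of $dH$ under the eigenvalue map is
\begin{equation}\label{weyl}
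\frac{1}{g_n}|\Delta(\lambda)|^\beta d\lambda,\qquad g_n=(2\pi)^{n/2}\prod_{j=1}^n\frac{\Gamma(1+\theta j)}{\Gamma(1+\theta)} .
\end{equation}
For $s\le n$, the image of $dW$ under $W\mapsto T=W^*W$ is
\begin{equation}\label{wishart}
\frac{1}{b_{n,s}}(\det T)^{\theta(n-s+1)-1}\mathbf 1_{T>0}\,dT,\qquad b_{n,s}=(2\pi)^{-s/2}\prod_{r=0}^{s-1}\Gamma(\theta(n-r)).
\end{equation}
We set $g_0=b_{n,0}=1$. The maps $H\mapsto BHB^*$ and $Y\mapsto BY$ have Jacobians $(\det B^*B)^{\theta(n-1)+1}$ and $(\det B^*B)^{\theta m}$.

The eigenvalues of~\eqref{eff} are always written $z_j=x_j+iy_j$, and $dz=\prod_j dx_jdy_j$. Taking $\tr A$ and $\re\tr A^2$, we get
\begin{equation}\label{traces}
\tr H=\sum_j x_j,\qquad \tr T=\sum_j y_j,\qquad \tr H^2=\sum_j\re (z_j^2)+\tr T^2 .
\end{equation}
In particular, $(H,W)$ stays bounded when $z$ does.

\subsection{Hermitian perturbations of rank one}

\begin{lemma}[Dixon--Anderson kernel; see~\cite{And,FR}]\label{lmDA}
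Let $X\in\calH_n$ have eigenvalues $\lambda_1<\dots<\lambda_n$. The image of $dw$, $w\in\bbF^n$, under the map to the ordered eigenvalues $\lambda'$ of $X+2ww^*$ is
\[
\frac{2^{-\theta n}}{\Gamma(\theta)^n}\,\frac{\Delta(\lambda')}{\Delta(\lambda)^{2\theta-1}}\prod_{j,k=1}^n|\lambda_j'-\lambda_k|^{\theta-1}d\lambda'
\qquad\text{on }\lambda_1<\lambda_1'<\dots<\lambda_n<\lambda_n'.
\]
\end{lemma}

\begin{proof}
Take $X$ diagonal. The variables $v_j=|w_j|^2$ carry the measure $\prod_j v_j^{\theta-1}dv_j/\Gamma(\theta)$. The secular equation gives a bijection onto the interlacing region, with $2v_j=\prod_k(\lambda'_k-\lambda_j)/\prod_{k\ne j}(\lambda_k-\lambda_j)$. By Cauchy's determinant, $dv=2^{-n}\Delta(\lambda')\Delta(\lambda)^{-1}d\lambda'$.
\end{proof}

\subsection{Generic configurations}

Let
\[
\calD=\{z\in\bbC^n:\ y_j>0\text{ for all }j,\ \ x_j\ne x_k\text{ for all }j\ne k\}.
\]

\begin{lemma}\label{lmGeneric}
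The eigenvalues of $H+i\Gamma$ form a point of $\calD$ in each of the following cases:

(a) for almost every $H\in\calH_n$, if $\Gamma\ge0$ is fixed and not scalar (or $n=1$ and $\Gamma>0$);

(b) for almost every $(Y,W)$, if $H=YY^*$, $\Gamma=WW^*$, $m,s\ge1$ and $m+s\ge n$.
\end{lemma}

\begin{proof}
We may assume $n\ge2$. We have $y_j\ge0$ because $\Gamma\ge0$. The product
\[
Q=\prod_{j,k}(z_j-\bar z_k)\prod_{j\ne k,\ j'\ne k'}(z_j-z_k+\bar z_{j'}-\bar z_{k'})
\]
is symmetric in $z$ and in $\bar z$ separately, so it is a polynomial in the real parameters. Since $Q\ne0$ implies $z\in\calD$, it suffices to show $Q\not\equiv0$.

We work near a diagonal matrix depending on generic $t_1,\dots,t_n>0$. Put $M=\diag(t)$. In (a), diagonalize $\Gamma$, call $\Gamma_{jj}$ the type of the index $j$, and take $H=M$. In (b), the family contains $M^{1/2}LM^{1/2}$ for some diagonal $L$ with entries $1$ and $i$, both of which occur; call $L_{jj}$ the type of $j$. Near this matrix the $z_j$ are real analytic in the parameters, so it suffices to show that no single factor of $Q$ vanishes identically.

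A factor in which some index occurs exactly once is a nonconstant function of $t$. The remaining factors are multiples of $y_j$, $y_j-y_k$ and $x_j-x_k$. If $j$ and $k$ have different types, both differences are nonzero at the diagonal matrix. In all other cases pick an index $h$ whose type differs from that of $j$, and set $M_{jh}=M_{hj}=\eps$. This moves $z_j$ by $c\,\eps^2/(z_j-z_h)+O(\eps^4)$, where $c=1$ in (a) and $c=i$ in (b), and it leaves $z_k$ fixed for $k\ne j,h$. As $z_j-z_h$ is neither real nor imaginary, both $x_j$ and $y_j$ move.
\end{proof}

\subsection{Circular ensembles and spherical functions}\label{ssSph}

This subsection is not needed for Theorems~\ref{thmMain} and~\ref{thmGauss}. Write $\tot v$ for the sum of the entries of a vector $v$.

Dyson's circular ensemble is the invariant probability measure on the unitary elements of $\calH_s^\bbC$. In the Cayley coordinate $(X+i)(X-i)^{-1}$, $X\in\calH_s$, it equals~\cite[Ch.~2]{For}
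\begin{equation}\label{cauchy}
\frac1{e_s}|\det(X+i)|^{-\beta(s-1)-2}dX,\qquad e_s=\frac{\pi^s\,\Gamma(1+\theta s)}{2^{\theta s(s-1)}g_s\,\Gamma(1+\theta)^s}.
\end{equation}
The unitary elements of determinant one form the symmetric space $\Sigma=SU(s)/SO(s)$, $SU(s)$ or $SU(2s)/Sp(s)$. Let $dS$ be its invariant probability measure. The map $(S,\Theta)\mapsto e^{2i\Theta/s}S$ makes $\Sigma\times\bbR$ a covering of the space of all unitary elements, with fundamental domain $0\le\Theta<\pi$.

Write the eigenvalues of $X$ as $\cot\phi_r$ with $\phi_r\in(0,\pi)$, so that $|\det(X+i)|^{-1}=\prod_r\sin\phi_r$. The Cayley transform lifts to an open embedding
\[
\iota(X)=\big(e^{-2i\tot\phi/s}(X+i)(X-i)^{-1},\ \tot\phi\big)\in\Sigma\times\bbR .
\]
By~\eqref{cauchy}, in this chart
\begin{equation}\label{chart}
dS\,d\Theta=\frac{\pi}{e_s}\prod_{r=1}^s(\sin\phi_r)^{\beta(s-1)+2}\,dX .
\end{equation}

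We recall the harmonic analysis of $\Sigma$ from~\cite[Chs.~XI--XII]{FK} and~\cite[Ch.~V]{Hel}. The zonal spherical functions are indexed by the integer vectors $\mu_1\ge\dots\ge\mu_s=0$ and are given by
\begin{equation}\label{jack}
\Phi_\mu(S)=\int_{\bbU_s}\prod_{r=1}^{s-1}\big(\det(U^*SU)_{[r]}\big)^{\mu_r-\mu_{r+1}}dU,
\end{equation}
where $[r]$ denotes the top left $r\times r$ corner. They are the Jack polynomials with parameter $2/\beta$ in the eigenvalues of $S$, and $|\Phi_\mu|\le\Phi_\mu(I)=1$. Put $\mu_{rt}=\mu_r-\mu_t$. The dimension of the corresponding representation and the eigenvalue of the suitably scaled positive Laplacian are
\[
d_\mu=\prod_{r<t}\frac{\mu_{rt}+\theta(t-r)}{\theta(t-r)}\,\frac{(\theta(t-r+1))_{\mu_{rt}}}{(\theta(t-r-1)+1)_{\mu_{rt}}},\qquad
c_\mu=\sum_{r<t}\mu_{rt}\big(\mu_{rt}+\beta(t-r)\big),
\]
where $(a)_k$ is the rising factorial. In particular $d_\mu\le C(1+\mu_1)^{\theta s(s-1)}$.

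Let $h_\eps$ be the centered normal density with variance $\eps$. Let $\mathfrak m$ be a finite complex measure on $\Sigma\times\bbR$, invariant under conjugation by $\bbU_s$, with a continuous density $J$ near $(S_0,\Theta_0)$. Since the heat kernel is an approximate identity, its spherical expansion gives
\begin{equation}\label{heat}
J(S_0,\Theta_0)=\lim_{\eps\downarrow0}\sum_\mu d_\mu e^{-\eps c_\mu}\overline{\Phi_\mu(S_0)}\int\Phi_\mu(S)\,h_\eps(\Theta-\Theta_0)\,d\mathfrak m(S,\Theta).
\end{equation}

\section{Finite rank perturbations}

Let $p=(p_{jr})$ be a random $n\times s$ matrix whose rows are independent and Dirichlet$(\theta,\dots,\theta)$ distributed. Given $z\in\calD$, place $s+1$ points on each segment $[\bar z_j,z_j]$:
\begin{equation}\label{zeta}
\zeta_j^r=x_j+iy_j\tau_j^r,\qquad \tau_j^r=2(p_{j1}+\dots+p_{jr})-1,\qquad 0\le r\le s .
\end{equation}
The superscript is an index, and $\zeta^0=\bar z$, $\zeta^s=z$. If $\re u\ne0$, let $[u]$ be the one of $\pm u$ that has positive real part. Using principal powers, put
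\begin{equation}\label{omega}
\omega(\zeta)=\prod_{j\ne k}\Bigg(\prod_{r=1}^s[\zeta_j^r-\zeta_k^{r-1}]^{\theta-1}\prod_{r=1}^{s-1}[\zeta_j^r-\zeta_k^r]^{1-\theta}\Bigg).
\end{equation}
For a function $G$ of $\zeta=(\zeta^0,\dots,\zeta^s)$ define the $n(s-1)$-fold integral
\begin{equation}\label{I}
I_z[G]=\frac{|\Delta(z)|^2}{g_n}\prod_{j=1}^n\frac{y_j^{\theta s-1}}{\Gamma(\theta s)}\;\bbE\big[\omega(\zeta)G(\zeta)\big].
\end{equation}

On the matrix side, let $D_r=I_r\oplus(-I_{s-r})$ and
\[
A_r=H+iWD_rW^*,\qquad 0\le r\le s .
\]
Then $A_0=A^*$, $A_s=A$ and $A_r=A_{r-1}+2iw_rw_r^*$, where $w_r$ is the $r$-th column of $W$.

\begin{theorem}\label{thmMain}
Let $\beta\in\{1,2,4\}$ and $n,s\ge1$. Let $G(\zeta)$ be an entire function of the coefficients of the polynomials $\prod_j(u-\zeta_j^r)$, $0\le r\le s$, and let $G(A_0,\dots,A_s)$ be its value at the characteristic polynomials of $A_0,\dots,A_s$. Then for every bounded symmetric Borel function $f$ with compact support in $\bbC^n$,
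\begin{equation}\label{main}
\int f(z(A))\,G(A_0,\dots,A_s)\,dH\,dW=\int_\calD f(z)\,I_z[G]\,dz .
\end{equation}
\end{theorem}

\begin{remarks}
1. The eigenvalues of $A_1,\dots,A_{s-1}$ do not in general lie on the segments $[\bar z_j,z_j]$, and $\omega$ is in general complex. This is why $G$ has to be holomorphic.

2. If $\beta=2$, then $\omega=1$. If $s=1$, there is nothing to integrate and $\omega=\prod_{j\ne k}|z_j-\bar z_k|^{\theta-1}$.
\end{remarks}

\begin{proof}
Let $\calC=\{z\in\calD:x_1<\dots<x_n\}$, a convex set. Let $\mathcal O$ be the open set of pairs $(H,W)$ with $z(A)\in\calD$, and let $\Pi:\mathcal O\to\calC$ be the ordered eigenvalue map. By Lemma~\ref{lmGeneric}(a), the complement of $\mathcal O$ is null. So we must show that the image of $G\,dH\,dW$ under $\Pi$ has density $n!\,I_z[G]$.

\smallskip
\emph{Step 1: the image has a real analytic density on $\calC$.} The map $\Pi$ is real analytic, and it is proper by~\eqref{traces}. We claim that it is a submersion. The power sums $\tr A^k$, $1\le k\le n$, are local coordinates on $\calC$. So at a critical point there is a nonzero complex polynomial $P$ of degree less than $n$ with
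\[
\re\tr\big(P(A)\dot A\big)=0\quad\text{for all }\dot A=\dot H+i(\dot WW^*+W\dot W^*).
\]
Write $P(A)=K_1+iK_2$ with $K_1,K_2\in\calH_n$. Varying $H$ gives $K_1=0$, and then varying $W$ gives $K_2W=0$. Since $A$ has $n$ distinct eigenvalues, $K_2=-iP(A)\ne0$. The range of $K_2$ is $A$-invariant, so it contains an eigenvector $v$ of $A$. But $\Gamma K_2=0$, so $Av=Hv$ and the eigenvalue is real. This contradicts $z\in\calD$.

Now fix $z^\circ\in\calC$. For small $a\in\bbR^{2n}$, the analytic vector field $d\Pi^{\mathsf T}(d\Pi\,d\Pi^{\mathsf T})^{-1}a$ lifts the constant field $a$. By properness, its time one flow maps $\Pi^{-1}(z^\circ)$ onto $\Pi^{-1}(z^\circ+a)$. These flows identify the preimage of a ball, real analytically, with the product of the ball and the compact manifold $\Pi^{-1}(z^\circ)$. The density at $z^\circ+a$ is then the integral over this manifold of a jointly real analytic function, so it is real analytic in $a$.

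The function $I_z[G]$ is also real analytic on $\calC$, because the real parts of the differences in~\eqref{omega} are nonzero and do not depend on $p$. It therefore suffices to prove equality on a nonempty open subset of $\calC$. We fix $x_1^\circ<\dots<x_n^\circ$ and consider $(x,y)$ close to $(x^\circ,0)$, with all $y_j>0$.

\smallskip
\emph{Step 2: comparison with a Hermitian problem.} For $\alpha\in\{1,i\}$ put $A_r^\alpha=H+\alpha WD_rW^*$. Define real vectors $x,y$ by requiring that the eigenvalues of $A_0^\alpha$ and $A_s^\alpha$, ordered by real part, be $x-\alpha y$ and $x+\alpha y$. We claim that near $(x^\circ,0)$ the image of $G(A_0^\alpha,\dots,A_s^\alpha)\,dH\,dW$ has density
\begin{equation}\label{local}
\frac{n!}{g_n}\prod_{j=1}^n\frac{y_j^{\theta s-1}}{\Gamma(\theta s)}\;R(x,\alpha y),
\end{equation}
where $R$ is holomorphic near $(x^\circ,0)\in\bbC^{2n}$ and \emph{does not depend on $\alpha$}.

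By invariance we may take $H=\diag(\lambda)$ with $\lambda_1<\dots<\lambda_n$. Write $W=\diag(\sqrt{v})E$, where the rows of $E$ are unit vectors in $\bbF^s$. With $dE$ the uniform probability measure, $dH\,dW$ becomes
\begin{equation}\label{polar}
\frac{n!}{g_n}\Delta(\lambda)^\beta\prod_{j=1}^n\frac{v_j^{\theta s-1}}{\Gamma(\theta s)}\,d\lambda\,dv\,dE .
\end{equation}
Put $\eta=\alpha v$. Then
\[
A_r^\alpha=\diag(\lambda)+\diag(\sqrt\eta)\,ED_rE^*\diag(\sqrt\eta).
\]
Its characteristic polynomial is even in each $\sqrt{\eta_j}$. Hence it is a polynomial in $(\lambda,\eta)$, with real coefficients that do not involve $\alpha$. For complex $(\lambda,\eta)$ near $(x^\circ,0)$, its roots $\chi_j^r$ are simple and holomorphic. All neighborhoods here and below can be chosen independently of $E$, by compactness. We have $\chi_j^r=\lambda_j$ whenever $\eta_j=0$. Together with first order perturbation theory this gives
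\[
\chi_j^s=\lambda_j+\eta_j(1+O(|\eta|)),\qquad \chi_j^0=\lambda_j-\eta_j(1+O(|\eta|)),
\]
with holomorphic error terms. Thus the map
\[
(\lambda,\eta)\mapsto(x,\xi)=\big(\tfrac12(\chi^s+\chi^0),\ \tfrac12(\chi^s-\chi^0)\big)
\]
fixes $(x^\circ,0)$ and has the identity as its derivative there. It has a holomorphic local inverse, and the ratios $\eta_j/\xi_j$ are holomorphic and close to $1$. Since the coefficients are real and $D_0=-D_s$, the map commutes with both conjugations $(\lambda,\eta)\mapsto(\bar\lambda,\pm\bar\eta)$. So it and its inverse preserve $\bbR^n\times\alpha\bbR^n$ for both values of $\alpha$. On this subspace $\xi=\alpha y$ and $v_j/y_j=\eta_j/\xi_j>0$.

The local inverse accounts for all preimages of $(x,y)$. Indeed, $\|\Gamma\|\le\sum v_j=\sum y_j$ is small, and each of the $n$ separated points $x_j+\alpha y_j$ lies within $\|\Gamma\|$ of the spectrum of the Hermitian matrix $H$. This forces $(\lambda,\eta)$ to be close to $(x^\circ,0)$.

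Finally, $\det\partial(\lambda,v)/\partial(x,y)=\det\partial(\lambda,\eta)/\partial(x,\xi)$, and this real number is close to $1$. Changing variables in~\eqref{polar} at fixed $E$, we obtain~\eqref{local} with
\[
R(x,\xi)=\int G(\chi)\,\Delta(\lambda)^\beta\prod_{j=1}^n\Big(\frac{\eta_j}{\xi_j}\Big)^{\theta s-1}\det\frac{\partial(\lambda,\eta)}{\partial(x,\xi)}\;dE .
\]

\smallskip
\emph{Step 3: computation of $R$.} Take $\alpha=1$, and let $\zeta^r$ now denote the ordered real spectrum of $A_r^1$. The map $(H,W)\mapsto(A_0^1,W)$ preserves $dH\,dW$, and $A_r^1=A_{r-1}^1+2w_rw_r^*$. By~\eqref{weyl} and $s$ applications of Lemma~\ref{lmDA}, the image of $dH\,dW$ on interlacing arrays $\zeta$ is
\[
\frac{n!}{g_n}\,\frac{2^{-\theta ns}}{\Gamma(\theta)^{ns}}\,\Delta(\zeta^0)\Delta(\zeta^s)\prod_{r=1}^{s-1}\Delta(\zeta^r)^{2-2\theta}\prod_{r=1}^s\prod_{j,k=1}^n|\zeta_j^r-\zeta_k^{r-1}|^{\theta-1}\,d\zeta .
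\]
Put $u_{jr}=(\zeta_j^r-\zeta_j^{r-1})/2$, so that $y_j=\sum_ru_{jr}$ and $d\zeta=2^{ns}dx\,du$. For $(x,y)$ near $(x^\circ,0)$, interlacing just means that all $u_{jr}>0$. Separate the factors with $j=k$. The powers of $2$ cancel, and the measure becomes
\[
\frac{n!}{g_n}\,\Delta(x-y)\Delta(x+y)\,\omega(\zeta)\,dx\prod_{j,r}\frac{u_{jr}^{\theta-1}du_{jr}}{\Gamma(\theta)} .
\]
Under $u_{jr}=y_jp_{jr}$, the last product becomes $\prod_jy_j^{\theta s-1}dy_j/\Gamma(\theta s)$ times the law of $p$. Comparing with~\eqref{local}, we find
\[
R(x,\xi)=\Delta(x-\xi)\Delta(x+\xi)\,\bbE[\omega(\zeta)G(\zeta)],\qquad \zeta_j^r=x_j+\xi_j\tau_j^r,
\]
for real $x$ near $x^\circ$ and small positive $\xi_j$. Both sides are holomorphic in a polydisc about $(x^\circ,0)$, so they agree there. Setting $\xi=iy$ and using~\eqref{local} with $\alpha=i$, we get the density $n!\,I_z[G]$ on an open subset of $\calC$. Step 1 completes the proof.
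\end{proof}

\section{Joint eigenvalue distribution}

We need two instances of~\eqref{I}. For $\kappa\in\bbR^s$ and $\mu$ as in Subsection~\ref{ssSph}, put
\begin{align}
\Psi(z;\kappa)&=I_z\Big[\exp\Big(i\sum_{j,r}\kappa_ry_jp_{jr}\Big)\Big],\label{Psi}\\
\Psi_\mu(z)&=e^{-2i\tot\mu\Theta(z)/s}\,I_z\Big[\prod_{r=1}^{s-1}\prod_{j=1}^n(\zeta_j^r/\bar z_j)^{\mu_r-\mu_{r+1}}\Big],\qquad \Theta(z)=\sum_{j=1}^n\Arg z_j .\label{PsiMu}
\end{align}

\begin{lemma}\label{lmDecay}
Uniformly for $z$ in compact subsets of $\calD$,
\[
|\Psi(z;\kappa)|\le C\big(1+\max_{r,t}|\kappa_r-\kappa_t|\big)^{-\theta n},\qquad |\Psi_\mu(z)|\le C(1+\mu_1)^{-\theta n}.
\]
\end{lemma}

\begin{proof}
On such a set, $\omega$ and each of its derivatives in $p$ are bounded, and $|\zeta_j^r|\le|z_j|$. So both functions are bounded, and we may assume $s\ge2$.

For $\theta\in\{\frac12,1,2\}$ and real $a\ne0$,
\begin{equation}\label{osc}
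\Big|\int_0^1e^{iav}h(v)\,(v(1-v))^{\theta-1}dv\Big|\le C|a|^{-\theta}\|h\|_{C^2}.
\end{equation}
For $\theta=1,2$, integrate by parts $\theta$ times. For $\theta=\frac12$ and large $|a|$, remove intervals of length $1/|a|$ at both ends and integrate by parts once.

Fix $r\ne t$, and write $p_{jr}=\rho_jv_j$ and $p_{jt}=\rho_j(1-v_j)$. The $v_j$ are Beta$(\theta,\theta)$ variables, independent of each other and of the remaining columns of $p$. Condition on those columns and apply~\eqref{osc} in each $v_j$, with $a=y_j\rho_j(\kappa_r-\kappa_t)$. This gives the bound $C|\kappa_r-\kappa_t|^{-\theta n}\prod_j\bbE\rho_j^{-\theta}$. The expectations are finite, since $\rho_j=1$ if $s=2$, and $\rho_j$ is Beta$(2\theta,(s-2)\theta)$ otherwise.

For the second bound, choose $r$ with $\mu_r-\mu_{r+1}\ge\mu_1/s$. The variables $v_j=p_{j1}+\dots+p_{jr}$ are independent, with densities at most $C(v(1-v))^{\theta-1}$, and $|\zeta_j^r|^2=|z_j|^2-4y_j^2v_j(1-v_j)$. Hence, for some $c>0$,
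\[
|\Psi_\mu(z)|\le C\Big(\int_0^1e^{-c\mu_1v(1-v)}(v(1-v))^{\theta-1}dv\Big)^n\le C'(1+\mu_1)^{-\theta n}.\qedhere
\]
\end{proof}

\subsection{Perturbations of Gaussian ensembles}

For $\kappa,\gamma\in\bbR^s$, viewed as diagonal matrices, let
\[
\calB(\kappa,\gamma)=\int_{\bbU_s}e^{-i\tr(U\kappa U^*\gamma)}dU
\]
be the multivariate Bessel function. It does not depend on $n$.

\begin{theorem}\label{thmGauss}
Let $\beta\in\{1,2,4\}$, and let $H$ belong to the $n\times n$ Gaussian ensemble.

(i) Let $s\ge1$, and let $\Gamma$ be independent of $H$ and isotropic with parameters $(s,F)$. Then the eigenvalues of $H+i\Gamma$ are distributed on $\calD$ according to
\begin{equation}\label{gaussIso}
\frac{\Gamma(\theta ns)}{g_s}\,\frac{F(l)}{l^{\theta ns-1}}\,e^{-\frac12\sum_j\re (z_j^2)}\Big(\int_{\bbR^s}\Psi(z;\kappa)\,e^{-|\kappa|^2/2}|\Delta(\kappa)|^\beta d\kappa\Big)dz,
\end{equation}
where $l=\sum_jy_j$.

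(ii) Let $\Gamma\ge0$ be a fixed matrix of rank $s\ge1$, with nonzero eigenvalues $\gamma_1,\dots,\gamma_s$. Put
\[
C_\gamma=\frac{b_{n,s}}{g_s}\prod_{r=1}^s\gamma_r^{1-\theta(n-s+1)}e^{-\gamma_r^2/2}.
\]
The eigenvalue distribution of $H+i\Gamma$ is the vague limit on $\bbC^n$, as $\eps\downarrow0$, of
\begin{equation}\label{gaussEps}
C_\gamma\,e^{-\frac12\sum_j\re (z_j^2)}\Big(\int_{\bbR^s}e^{-\eps|\kappa|^2}\Psi(z;\kappa)\calB(\kappa,\gamma)|\Delta(\kappa)|^\beta d\kappa\Big)\mathbf 1_\calD(z)\,dz .
\end{equation}
If $n>(s-1)(s+2/\beta)$, it is carried by $\{z\in\calD:\sum_jy_j=\sum_r\gamma_r\}$, and its density with respect to $dx_1\dots dx_n\,dy_1\dots dy_{n-1}$ is the absolutely convergent integral
\begin{equation}\label{gaussFixed}
2\pi s\,C_\gamma\,e^{-\frac12\sum_j\re (z_j^2)}\int_{\kappa_1+\dots+\kappa_s=0}\Psi(z;\kappa)\calB(\kappa,\gamma)|\Delta(\kappa)|^\beta\,d\kappa_1\dots d\kappa_{s-1}.
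\end{equation}
\end{theorem}

\begin{remarks}
1. For any random $\Gamma\ge0$ independent of $H$, one averages the law in (ii) over the rank and over $\gamma$.

2. For $s=1$ we have $\Psi(z;\kappa)=e^{i\kappa l}I_z[1]$ and
\[
I_z[1]=\frac{|\Delta(z)|^2}{2^{n(\theta-1)}g_n\Gamma(\theta)^n}\prod_{j,k=1}^n|z_j-\bar z_k|^{\theta-1}.
\]
So~\eqref{gaussIso} becomes the Gaussian formula of~\cite{Koz}, including its constant.
\end{remarks}

\begin{proof}
Apply Theorem~\ref{thmMain} to $G(\zeta)=\exp\big(\frac12\sum_{j,r}\kappa_r(\zeta_j^r-\zeta_j^{r-1})\big)$. On the points~\eqref{zeta} this is the exponential in~\eqref{Psi}. On the matrices it equals $e^{i\tr\kappa T}$, where $T=W^*W$, because $\tr(A_r-A_{r-1})=2iT_{rr}$. The substitution $W\mapsto WU$ with $U\in\bbU_s$ preserves $A$ and $dW$, and it conjugates $T$. Hence for every $K\in\calH_s$ with eigenvalues $\kappa$,
\begin{equation}\label{fourier}
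\int f(z(A))\,e^{i\tr KT}\,dH\,dW=\int_\calD f(z)\Psi(z;\kappa)\,dz .
\end{equation}
It follows that $\Psi$ is symmetric in $\kappa$, that $|\Psi(z;\kappa)|\le I_z[1]$, and that $I_z[1]$ is integrable over bounded sets. This justifies the uses of Fubini's theorem below.

(i) Integrate~\eqref{fourier} against $e^{-\tr K^2/2}dK$ and use~\eqref{weyl}. We find that the image of $e^{-\tr T^2/2}dH\,dW$ has density $g_s^{-1}\int\Psi(z;\kappa)e^{-|\kappa|^2/2}|\Delta(\kappa)|^\beta d\kappa$. By~\eqref{traces}, the law of $(H,W)$ is $e^{-\tr T^2/2}dH\,dW$ multiplied by
\[
\Gamma(\theta ns)\,l^{1-\theta ns}F(l)\,e^{-\frac12\sum_j\re (z_j^2)},
\]
which is a function of $z$ alone. This proves~\eqref{gaussIso}.

(ii) Let $f_0\in C_c(\bbC^n)$ be symmetric, and put $f=f_0\,e^{-\frac12\sum_j\re (z_j^2)}$. By~\eqref{wishart} and the invariance of $dH$, the image of $f(z(A))\,dH\,dW$ under $(H,W)\mapsto T$ has density
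\[
J(T)=\frac{(\det T)^{\theta(n-s+1)-1}}{b_{n,s}}\,\mathbf 1_{T>0}\int f\big(z(H+i(T\oplus0))\big)\,dH .
\]
By~\eqref{traces}, $J$ is integrable on $\calH_s$ and continuous on $\{T>0\}$, and
\[
\bbE f_0(z(H+i\Gamma))=g_sC_\gamma J(\gamma).
\]
The Fourier transform $\hat J(K)$ is~\eqref{fourier}. Gauss--Weierstrass summation at the continuity point $\gamma$ gives
\[
J(\gamma)=\lim_{\eps\downarrow0}\int e^{-\eps\tr K^2}e^{-i\tr K\gamma}\hat J(K)\,dK .
\]
Passing to the eigenvalues of $K$ by~\eqref{weyl}, we obtain~\eqref{gaussEps}.

Now let $n>(s-1)(s+2/\beta)$, that is,
\begin{equation}\label{threshold}
\theta n-\theta s(s-1)>s-1 .
\end{equation}
Then $n>s$ or $n=1$. By Lemma~\ref{lmGeneric}(a) the law is carried by $\calD$, so we may take $f_0\in C_c(\calD)$. Write $\kappa=\kappa'+(t,\dots,t)$ with $\sum_r\kappa_r'=0$. Then $d\kappa=s\,dt\,d\kappa_1'\dots d\kappa'_{s-1}$, $|\kappa|^2=|\kappa'|^2+st^2$, and
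\[
\Psi(z;\kappa)\calB(\kappa,\gamma)=e^{it(\sum_jy_j-\sum_r\gamma_r)}\,\Psi(z;\kappa')\calB(\kappa',\gamma).
\]
The integral over $t$ is $2\pi$ times an approximate identity in $\sum_jy_j-\sum_r\gamma_r$. The integral over $\kappa'$ converges absolutely at $\eps=0$, uniformly on the support of $f_0$, by Lemma~\ref{lmDecay}, \eqref{threshold} and $|\calB|\le1$. Letting $\eps\downarrow0$ gives~\eqref{gaussFixed}.
\end{proof}

\subsubsection*{Examples}
(1) \emph{The GOE with two channels.} Let $\beta=1$, $s=2$ and $x_1<\dots<x_n$. There is one intermediate point $u_j=x_j+iy_j\tau$ on each segment, and $\tau$ has the arcsine law. The weight $\omega$ is $\Delta(u)$ times a product of functions of the individual $u_j$. Therefore, for $\kappa\in\bbR$,
\[
\Psi(z;(\kappa,-\kappa))=g_n^{-1}|\Delta(z)|^2\,\mathcal P(z;\kappa),
\]
where
\[
\mathcal P(z;\kappa)=\det\left(\frac1\pi\int_{-1}^1\frac{u_j^{\,h-1}\,e^{i\kappa y_j\tau}}{\prod_{k\ne j}[u_j-z_k]^{1/2}[u_j-\bar z_k]^{1/2}}\,\frac{d\tau}{\sqrt{1-\tau^2}}\right)_{j,h=1}^n .
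\]
At $\kappa=0$ the entries are, up to constants, periods of the differentials $u^{h-1}du/w$ on the hyperelliptic curve $w^2=\prod_k(u-z_k)(u-\bar z_k)$. Here $\calB((\kappa,-\kappa),\gamma)$ is the Bessel function $J_0(\kappa(\gamma_1-\gamma_2))$. So for $n\ge5$ the density~\eqref{gaussFixed} equals
\[
\frac{16\pi C_\gamma}{g_n}\,|\Delta(z)|^2\,e^{-\frac12\sum_j\re (z_j^2)}\int_0^\infty\mathcal P(z;\kappa)\,J_0(\kappa(\gamma_1-\gamma_2))\,\kappa\,d\kappa .
\]

\medskip

(2) \emph{Truncated circular ensembles.} Write a circular matrix of size $n+s$ as $(X-i)(X+i)^{-1}$, where $X$ has the law~\eqref{cauchy} with $n+s$ in place of $s$. By the Schur complement formula, its top left $n\times n$ corner is $(A-i)(A+i)^{-1}$, where
\[
A=X_{11}-X_{12}(X_{22}+i)^{-1}X_{21}=H+iWW^*,
\]
with $W=X_{12}(1+X_{22}^2)^{-1/2}$ and $H=X_{11}-WX_{22}W^*$. Since $\det(X+i)=\det(X_{22}+i)\det(A+i)$, the pair $(H,W)$ has density proportional to $|\det(A+i)|^{-\beta(n+s-1)-2}$. By Theorem~\ref{thmMain}, the eigenvalues of the corner are $(z_j-i)/(z_j+i)$, where $z$ has density proportional to
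\[
I_z[1]\prod_{j=1}^n|z_j+i|^{-\beta(n+s-1)-2}.
\]
This holds for all $n,s\ge1$. The case $\beta=2$ is due to \.Zyczkowski--Sommers~\cite{ZS}, and the case $s=1$ to Killip--Kozhan~\cite{KK}.

\subsection{Perturbations of Wishart ensembles}

Let $m\ge1$ and $1\le s\le n$, and put
\[
N=\min(n,m+s),\qquad q=\min(s,m+s-N).
\]
In this subsection $\calD$, $I_z$, $\Theta$ and $\Psi_\mu$ are taken with $N$ in place of $n$. Let $\sigma$ be the finite measure
\begin{equation}\label{sigma}
d\sigma(\phi)=\prod_{r=1}^q(\cos\phi_r)^{\theta(|m-N|+1)-1}\prod_{1\le r<t\le q}|\sin(\phi_r-\phi_t)|^\beta\,d\phi_1\dots d\phi_q
\end{equation}
on $(0,\frac\pi2)^q\times\{\frac\pi2\}^{s-q}$. For $q=0$ it is a unit point mass. Put $S_\phi=e^{-2i\tot\phi/s}\diag(e^{2i\phi_r})\in\Sigma$ and
\[
\calK_\eps(z;\phi)=\sum_\mu d_\mu e^{-\eps c_\mu}\,\Psi_\mu(z)\,\overline{\Phi_\mu(S_\phi)} .
\]

\begin{theorem}\label{thmWishart}
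Let $\beta\in\{1,2,4\}$, let $H$ belong to the $n\times n$ Wishart ensemble with $m$ degrees of freedom, and let $\Gamma$ be independent of $H$ and isotropic with parameters $(s,F)$, where $s\le n$. Then $H+i\Gamma$ almost surely has exactly $N$ nonzero eigenvalues. They are distributed on $\calD$ according to
\begin{equation}\label{wishartLaw}
C_{m,n,s}\,\frac{F(l)}{l^{\theta ns-1}}\,e^{-\frac12\sum_jx_j}\prod_{j=1}^N|z_j|^{\theta(m+n-2N+1)-1}\int M_\phi(dz)\,d\sigma(\phi),
\end{equation}
where $l=\sum_jy_j$,
\[
C_{m,n,s}=\frac{\pi\,2^{-\theta mn}\,\Gamma(\theta ns)\,b_{N,N}}{e_s\,g_q\,b_{n,N}\,b_{m,N-s}\,b_{q+|m-N|,q}},
\]
and $M_\phi$ is the following vague limit on $\calD$:
\begin{equation}\label{Mphi}
M_\phi(dz)=\lim_{\eps\downarrow0}h_\eps\big(\Theta(z)-\tot\phi\big)\,\calK_\eps(z;\phi)\,dz .
\end{equation}
If $N>(s-1)(s+2/\beta)$, the series $\calK_0$ converges absolutely and locally uniformly, and
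\[
M_\phi(dz)=\calK_0(z;\phi)\,\delta\big(\Theta(z)-\tot\phi\big)\,dz .
\]
\end{theorem}

\begin{remarks}
1. If $m+s\le n$, then $q=0$ and the eigenvalues lie on the hypersurface $\sum_j\Arg z_j=s\pi/2$. Otherwise $(s-q)\pi/2<\sum_j\Arg z_j<s\pi/2$, and the integration in $\phi$ absorbs the delta function.

2. For $s=1$ only $\mu=0$ occurs, and $\calK_0=I_z[1]$. The measure $\sigma$ is $(\cos\phi)^{\theta(m-n+1)-1}d\phi$ if $m\ge n$, and the point mass at $\pi/2$ if $m<n$. This gives the two Laguerre formulas of~\cite{Koz}.
\end{remarks}

\begin{proof}
By~\eqref{traces}, the density of $(Y,W)$ with respect to $dY\,dW$ is
\begin{equation}\label{weight}
2^{-\theta mn}\,\Gamma(\theta ns)\,l^{1-\theta ns}F(l)\,e^{-\frac12\sum_jx_j},
\end{equation}
a function of the nonzero eigenvalues. So it suffices to find the image of $dY\,dW$. In Steps 1--3 we assume $n\le m+s$, so that $N=n$. The image is then carried by $\calD$, by Lemma~\ref{lmGeneric}(b).

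\smallskip
\emph{Step 1: Schur complement coordinates.} For $W$ of rank $s$ let $B=(W,W_\perp)$, where the columns of $W_\perp$ are a measurably chosen orthonormal basis of $\ker W^*$. Then $\det B^*B=\det T$. Outside a null set we can write
\[
B^{-1}H(B^*)^{-1}=\begin{pmatrix}X+CD^{-1}C^*&C\\C^*&D\end{pmatrix},\qquad X\in\calH_s,\quad D\in\calH_{n-s}.
\]
(If $s=n$, the blocks $C$ and $D$ are absent.) In these coordinates
\begin{equation}\label{flat}
dH\,dW=dX\,d\varrho,\qquad d\varrho=(\det T)^{\theta(n-1)+1}dC\,dD\,dW,
\end{equation}
and
\[
A=\tilde B\begin{pmatrix}X+i&0\\0&D\end{pmatrix}\tilde B^*,\qquad W=\tilde B\begin{pmatrix}I\\0\end{pmatrix},\qquad \tilde B=B\begin{pmatrix}I&CD^{-1}\\0&I\end{pmatrix}.
\]
Let $\cot\phi_r$, with $\phi_r\in(0,\pi)$, be the eigenvalues of $X$, and let $n_-(D)$ be the number of negative eigenvalues of $D$. Then
\begin{gather}
\prod_j|z_j|\prod_r\sin\phi_r=\det T\,|\det D|,\label{detId}\\
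\hat S:=I+2iW^*A_0^{-1}W=(X+i)(X-i)^{-1},\label{SId}\\
\Theta(z)=\tot\phi+\pi\,n_-(D).\label{argId}
\end{gather}
The first two identities are immediate. For the third, join $\tilde B$ to the identity through invertible complex matrices. Along this path the eigenvalues stay in the closed upper half-plane minus the origin, where $\Arg$ is continuous, and the argument of the determinant does not change. So the sum of their arguments is constant.

\smallskip
\emph{Step 2: the eigenvalues at fixed $X$.} Let $f\in C_c(\calD)$ be symmetric, and put
\[
L_X(f)=\int_{D>0}f(z(A))\,d\varrho .
\]
This is continuous in $X$. To see it, fix a ball in $\calH_s$, and let $\mathcal E$ be the set of $(C,D,W)$ for which the integrand is nonzero for some $X$ in the ball. Replacing $X$ by $X'$ adds $W(X'-X)W^*$ to $H$. So by~\eqref{traces}, the product of the ball and $\mathcal E$ corresponds to a bounded set of pairs $(H,W)$. Then $\varrho(\mathcal E)<\infty$ by~\eqref{flat}, and dominated convergence applies.

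Let $\mathfrak m$ be the image of $f(z(A))\,dH\,dW$ under
\[
(H,W)\mapsto\big(e^{-2i\Theta(z)/s}\hat S,\ \Theta(z)\big)\in\Sigma\times\bbR .
\]
This measure is finite. It is conjugation invariant, because $W\mapsto WU$ fixes $A$ and conjugates $\hat S$. By~\eqref{SId} and~\eqref{argId}, the image point lies in the range of $\iota$ exactly when $D>0$, and then it equals $\iota(X)$. By~\eqref{chart} and~\eqref{flat}, $\mathfrak m$ has on the range of $\iota$ a continuous invariant density $J$, determined by
\begin{equation}\label{LX}
L_X(f)=\frac\pi{e_s}\prod_r(\sin\phi_r)^{\beta(s-1)+2}\,J(S_\phi,\tot\phi).
\end{equation}

Sylvester's determinant identity gives $\det\hat S_{[r]}=\det A_r/\det A_0$. (For $\beta=4$ it gives the square of this identity, and the sign is fixed by scaling $W$ to zero with $A_0$ fixed.) Apply Theorem~\ref{thmMain} with $G=\prod_{r<s}(\det A_r)^{\mu_r-\mu_{r+1}}$, and absorb into $f$ the factors that depend only on $z$. By~\eqref{jack} and the invariance of $\mathfrak m$,
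\[
\int\Phi_\mu(S)\,h_\eps(\Theta-\Theta_0)\,d\mathfrak m=\int_\calD f(z)\,h_\eps(\Theta(z)-\Theta_0)\,\Psi_\mu(z)\,dz .
\]
Insert this in~\eqref{heat}. For $\eps>0$ the sum and the integral may be interchanged, by Lemma~\ref{lmDecay}. We conclude that the limit~\eqref{Mphi} exists and that
\begin{equation}\label{JM}
J(S_\phi,\tot\phi)=\int f\,dM_\phi .
\end{equation}
Under~\eqref{threshold}, Lemma~\ref{lmDecay} and the bound on $d_\mu$ show that $\calK_0$ converges absolutely and that $\calK_\eps\to\calK_0$ locally uniformly. This gives the last assertion of the theorem.

\smallskip
\emph{Step 3: the Wishart measure.} Put $\nu=m+s-n\ge0$ and $a=\theta(m-n+1)-1$. Split $B^{-1}Y$ into its first $s$ rows $Y_1$ and the remaining rows $Y_2$, so that $dY=(\det T)^{\theta m}dY_1\,dY_2$ and $D=Y_2Y_2^*$. Given $Y_2$, a rotation of $\bbF^m$ brings these blocks to the form
\[
Y_2=(D^{1/2},0),\qquad Y_1=(CD^{-1/2},V),\qquad V\in\bbF^{s\times\nu}.
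\]
Then $X=VV^*$ and $dY_1=(\det D)^{-\theta s}dC\,dV$. Applying~\eqref{wishart} to $Y_2^*$, we see that $dY\,dW$ becomes
\[
b_{m,n-s}^{-1}\,(\det T\det D)^a\,\mathbf 1_{D>0}\,d\varrho\,dV .
\]
By~\eqref{detId}, \eqref{LX} and~\eqref{JM}, its image under the eigenvalue map is
\begin{equation}\label{almost}
\frac{\pi}{e_s\,b_{m,n-s}}\prod_j|z_j|^a\int M_\phi(dz)\prod_r(\sin\phi_r)^{\theta(\nu+s-1)+1}\,dV .
\end{equation}

The matrix $VV^*$ has $q=\min(s,\nu)$ nonzero eigenvalues $\cot\phi_1,\dots,\cot\phi_q$, and the other angles equal $\pi/2$. Put $q'=\max(s,\nu)=q+|m-n|$. By~\eqref{weyl} and~\eqref{wishart}, the image of $dV$ is
\[
\frac1{g_q\,b_{q',q}}\,|\Delta(\cot\phi_1,\dots,\cot\phi_q)|^\beta\prod_{r=1}^q(\cot\phi_r)^{\theta(q'-q+1)-1}\frac{d\phi_r}{\sin^2\phi_r}.
\]
We have $|\cot\phi_r-\cot\phi_t|=|\sin(\phi_r-\phi_t)|/(\sin\phi_r\sin\phi_t)$. So for $r\le q$ the total power of $\sin\phi_r$ in~\eqref{almost} is
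\[
\big(\theta(q+q'-1)+1\big)-\big(\theta(q'-q+1)-1\big)-2\theta(q-1)-2=0 .
\]
What remains is $d\sigma/(g_q\,b_{q',q})$. Multiplying by~\eqref{weight} proves~\eqref{wishartLaw} when $N=n$.

\smallskip
\emph{Step 4: the case $n>m+s=N$.} Put $Z=(Y,W)\in\bbF^{n\times N}$. Almost surely $Z^*Z$ is invertible. The nonzero eigenvalues of $A=Z(I_m\oplus iI_s)Z^*$ are then the $N$ eigenvalues of $(I_m\oplus iI_s)Z^*Z$, and $\prod_j|z_j|=\det Z^*Z$. By~\eqref{wishart}, the image of $dZ$ under $Z\mapsto Z^*Z$ is
\[
\frac{b_{N,N}}{b_{n,N}}(\det Z^*Z)^{\theta(n-N)}
\]
times the corresponding image for $N\times N$ matrices $Z$. So we apply Steps 1--3 in size $N$, and multiply by this factor and by~\eqref{weight}. The result is~\eqref{wishartLaw}.
\end{proof}

\subsubsection*{Example}
Let $\Gamma$ itself be a Wishart matrix with $s$ degrees of freedom. Then $F(l)\,l^{1-\theta ns}$ is proportional to $e^{-l/2}$. Suppose $m+s\le n$ and $m+s>(s-1)(s+2/\beta)$. Then $S_\phi=I$, and the $m+s$ nonzero eigenvalues have distribution proportional to
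\[
e^{-\frac12\sum_j(x_j+y_j)}\prod_j|z_j|^{\theta(n-m-2s+1)-1}\Big(\sum_\mu d_\mu\Psi_\mu(z)\Big)\,\delta\Big(\sum_j\Arg z_j-\frac{s\pi}2\Big)\,dz .
\]

\begin{thebibliography}{CXLR26}

\bibitem[AK21]{AK1}
G.~Alpan and R.~Kozhan, \emph{Hermitian and non-Hermitian perturbations of chiral Gaussian $\beta$-ensembles}, arXiv:2109.13982.

\bibitem[AK23]{AK2}
G.~Alpan and R.~Kozhan, \emph{Multiplicative non-Hermitian perturbations of classical $\beta$-ensembles}, arXiv:2308.06627.

\bibitem[And91]{And}
G.~W. Anderson, \emph{A short proof of Selberg's generalized beta formula}, Forum Math. \textbf{3} (1991), 415--417.

\bibitem[CXLR26]{CXLR}
Z.~Chen, Z.~Xiao, Y.~Liu, and S.~Ryu, \emph{Duality between the level statistics of Hermitian and non-Hermitian random matrices}, arXiv:2609.00162.

\bibitem[FK94]{FK}
J.~Faraut and A.~Kor\'anyi, \emph{Analysis on symmetric cones}, Oxford University Press, 1994.

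\bibitem[For10]{For}
P.~J. Forrester, \emph{Log-gases and random matrices}, Princeton University Press, 2010.

\bibitem[For22]{ForRev}
P.~J. Forrester, \emph{Rank $1$ perturbations in random matrix theory --- a review of exact results}, arXiv:2201.00324.

\bibitem[FR05]{FR}
P.~J. Forrester and E.~M. Rains, \emph{Interpretations of some parameter dependent generalizations of classical matrix ensembles}, Probab. Theory Related Fields \textbf{131} (2005), 1--61.

\bibitem[FK99]{FyoKho}
Y.~V. Fyodorov and B.~A. Khoruzhenko, \emph{Systematic analytical approach to correlation functions of resonances in quantum chaotic scattering}, Phys. Rev. Lett. \textbf{83} (1999), 65--68.

\bibitem[FS26]{FyoSav}
Y.~V. Fyodorov and D.~V. Savin, \emph{Random matrix theory for chaotic wave scattering and transport}, arXiv:2606.10957.

\bibitem[FS03]{FyoSom}
Y.~V. Fyodorov and H.-J. Sommers, \emph{Random matrices close to Hermitian or unitary: overview of methods and results}, J. Phys. A \textbf{36} (2003), 3303--3347.

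\bibitem[Hel84]{Hel}
S.~Helgason, \emph{Groups and geometric analysis}, Academic Press, 1984.

\bibitem[KZ23]{KZ}
M.~Kieburg and J.~Zhang, \emph{Derivative principles for invariant ensembles}, Adv. Math. \textbf{413} (2023), 108833.

\bibitem[KK15]{KK}
R.~Killip and R.~Kozhan, \emph{Matrix models and eigenvalue statistics for truncations of classical ensembles of random unitary matrices}, arXiv:1501.05160.

\bibitem[Koz15]{Koz}
R.~Kozhan, \emph{Rank one non-Hermitian perturbations of Hermitian $\beta$-ensembles of random matrices}, arXiv:1510.04456.

\bibitem[SZ89]{SokZel}
V.~V. Sokolov and V.~G. Zelevinsky, \emph{Dynamics and statistics of unstable quantum states}, Nuclear Phys. A \textbf{504} (1989), 562--588.

\bibitem[SFT99]{SFT}
H.-J. Sommers, Y.~V. Fyodorov, and M.~Titov, \emph{$S$-matrix poles for chaotic quantum systems as eigenvalues of complex symmetric random matrices: from isolated to overlapping resonances}, J. Phys. A \textbf{32} (1999), L77--L87.

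\bibitem[S\v{S}98]{StoSeb}
H.-J. St\"ockmann and P.~\v{S}eba, \emph{The joint energy distribution function for the Hamiltonian $H=H_0-iWW^+$ for the one-channel case}, J. Phys. A \textbf{31} (1998), 3439--3448.

\bibitem[Ull69]{Ull}
N.~Ullah, \emph{On a generalized distribution of the poles of the unitary collision matrix}, J. Math. Phys. \textbf{10} (1969), 2099--2103.

\bibitem[XCR26]{XCR}
Z.~Xiao, Z.~Chen, and S.~Ryu, \emph{Exact joint eigenvalue densities of non-Hermitian random matrices are Calogero scattering states}, arXiv:2609.00164.

\bibitem[\.ZS00]{ZS}
K.~\.Zyczkowski and H.-J. Sommers, \emph{Truncations of random unitary matrices}, J. Phys. A \textbf{33} (2000), 2045--2057.

\end{thebibliography}

\end{document}
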